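\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}

\title[Countable groups and a Bianchi orbifold]{Countable groups are mapping class groups\\ of covers of one Bianchi orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

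\subjclass[2020]{57K32 (primary), 20F28, 30F40 (secondary).}
\keywords{Hyperbolic $3$-manifolds, Bianchi groups, Farey graph.}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Frigerio and Martelli: any countable group is at once the isometry group, the mapping class group, and the outer automorphism group of the fundamental group of some hyperbolic $3$-manifold. Our manifolds all cover one arithmetic orbifold, and their rigidity comes from a trace computation.
\end{abstract}

\maketitle

\section*{Introduction}

All hyperbolic manifolds in this paper are complete, connected, orientable, and have empty boundary. For such a manifold $M$ we write $\Isom(M)$ for its isometry group, and $\MCG(M)$ for its group of self-homeomorphisms modulo isotopy. Orientation-reversing maps are allowed in both. Set
\[
\omega=\frac{1+i\sqrt7}{2},\qquad \calO=\matZ[\omega].
\]
We give a new proof of the following result.

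\begin{teo}\label{main:teo}
Let $G$ be a countable group. Then some hyperbolic $3$-manifold $M=\matH^3/\Gamma$ satisfies
\[
G\cong\Isom(M)\cong\MCG(M)\cong\Out(\pi_1(M)).
\]
Moreover, $\Gamma$ can be taken inside $\PGL_2(\calO)$.
\end{teo}

The first assertion is due to Frigerio and Martelli~\cite{FM}. The second one is a by-product of our argument, and it gives:

\begin{cor}
Each countable group occurs as $\Out(\Gamma)$ for a torsion-free subgroup $\Gamma$ of the single lattice $\PGL_2(\calO)$.
\end{cor}

\subsection*{Related results}
Finite groups were realized as isometry groups of closed hyperbolic manifolds by Greenberg~\cite{Gr} in dimension $2$, by Kojima~\cite{Ko} in dimension $3$, and by Belolipetsky and Lubotzky~\cite{BL} in all dimensions. For countable groups and surfaces, see Winkelmann~\cite{Wi} and Allcock~\cite{Al}.

The only earlier proof of the theorem of Frigerio and Martelli that we know is their own. They glue two kinds of blocks along thrice-punctured spheres, following a special polyhedron. To build and control the blocks they use Thurston's Dehn filling theorem, Miyamoto's volume bound, the slope estimate of Agol and Lackenby, a theorem of Adams, and Mostow rigidity for manifolds with boundary. To control automorphisms they use the rigidity theorem of Keen, Maskit, and Series~\cite{KMS}. None of these results is needed here. We compute $\Isom(M)$ and $\Out(\pi_1(M))$ from Poincar\'e's presentation of a reflection group and elementary arguments. For $\MCG(M)$ we use, as they do, Brown's general theorem on isotopies~\cite{Br}.

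Several ideas below come from earlier work. From~\cite{FM} we take the recognition of parabolics through $\matZ^2$ subgroups, the use of thrice-punctured spheres as the source of rigidity, and the argument for end-irreducibility, of which Lemma~\ref{hull:lemma} is a variant. Looking for $G$ as a normalizer quotient inside a fixed lattice is the strategy of~\cite{BL}. Proposition~\ref{graphs:prop} uses markers in the manner of Frucht~\cite{Fr}, and is close to a theorem of Jones on triangle groups~\cite{Jo}. Computing the automorphisms of a group by making them act on a rigid graph is the method of Ivanov~\cite{Iv}. The reflection group we use goes back to Bianchi~\cite{Bi} (see also~\cite{BM}). The Farey graph of $\calO$ is studied in~\cite{NNT}, and the walls of Lemma~\ref{hull:lemma} are bounded by the circles of the Schmidt arrangement~\cite{St}.

\subsection*{Sketch of the proof}
We start from a hyperbolic Coxeter group $W$ with six generators. Killing two parabolic elements turns $W$ into a direct product $Q\times Q$, where $Q$ is the symmetry group of the planar trivalent tree. Two trivalent graphs thus determine a subgroup of $Q\times Q$, and $\Gamma$ is its preimage in $W$.

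The parabolic fixed points of $\Gamma$ are the vertices of the Farey graph of $\calO$. Two of them are adjacent exactly when they are fixed by two parabolics with parabolic product. Hence automorphisms of $\Gamma$ act on the Farey graph, and we check by hand that all the symmetries of this graph lie in an index-two extension of $W$. This reduces the computation of both $\Isom(M)$ and $\Out(\Gamma)$ to an easy question on trivalent graphs.

Section~\ref{construction:section} contains the construction, and Section~\ref{scheme:section} reduces Theorem~\ref{main:teo} to three statements. The first is proved in Section~\ref{graphs:section}, the other two in Section~\ref{rigidity:section}.

\section{From subgroups of the modular group to hyperbolic manifolds}\label{construction:section}

\subsection{The lattice $\Lambda$}
We use coordinates $(z,t)\in\matC\times(0,\infty)$ on $\matH^3$, and describe isometries by their action on $\matC\cup\{\infty\}$. Note that $\omega+\bar\omega=1$ and $\omega\bar\omega=2$, and that the units of $\calO$ are $\pm1$. Let $\Delta$ be the group of the maps
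\[
z\mapsto\pm z+\lambda,\qquad z\mapsto\pm\bar z+\lambda\qquad(\lambda\in\calO),
\]
and let $\Lambda$ be generated by $\Delta$ and the inversion $c(z)=1/\bar z$. Every element of $\Lambda$ is an element of $\PGL_2(\calO)$, possibly composed with complex conjugation. So $\Lambda$ is discrete, and the stabilizer of $\infty$ in $\Lambda$ is $\Delta$.

Let $R\subset\matC$ be the rectangle with sides parallel to the axes and opposite corners $0$ and $\omega$. Its $\Delta$-translates cover $\matC$, and each of its points is within distance $\sqrt{11}/4<1$ of $0$ or of $\omega$. Therefore $\calO$ is a Euclidean ring, and Euclid's algorithm shows that $\Lambda$ acts transitively on
\[
V=\matQ(\omega)\cup\{\infty\}.
\]

\subsection{The polyhedron $P$}
Consider the polyhedron
\[
P=\{(z,t)\ :\ z\in R,\quad |z|^2+t^2\geqslant1,\quad |z-\omega|^2+t^2\geqslant1\},
\]
see Fig.~\ref{P:fig}. On $P$ we have $t^2\geqslant5/16$, so $t>1/2$. We name its six faces, and the reflections in them, as follows:
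\[
\begin{array}{lll}
a:\ \operatorname{Im}z=\sqrt7/2,\qquad & b:\ \operatorname{Re}z=1/2,\qquad & c:\ |z|^2+t^2=1,\\[2pt]
a':\ \operatorname{Im}z=0, & b':\ \operatorname{Re}z=0, & c':\ |z-\omega|^2+t^2=1.
\end{array}
\]

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.4]
\fill[gray!25] (0,0) rectangle (0.5,1.323);
\draw[thick] (0,0) rectangle (0.5,1.323);
\draw (0,0) circle (1);
\draw (0.5,1.323) circle (1);
\fill (0,0) circle (0.03) node[below left] {$0$};
\fill (0.5,1.323) circle (0.03) node[above right] {$\omega$};
\node[above] at (0.22,1.323) {$a$};
\node[below] at (0.28,0) {$a'$};
\node[right] at (0.48,0.55) {$b$};
\node[left] at (0.03,0.78) {$b'$};
\node[left] at (-1,0) {$c$};
\node[right] at (1.5,1.323) {$c'$};
\end{tikzpicture}
\caption{The polyhedron $P$ seen from $\infty$.}\label{P:fig}
\end{center}
\end{figure}

The pairs of planes $(b,c)$ and $(b',c')$ form dihedral angles $\pi/3$. The pairs $(a,c)$, $(a',c')$, $(a,a')$, $(b,b')$ are disjoint. The remaining nine pairs are orthogonal; for $(c,c')$ this is because $|\omega|^2=2$.

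Let $W$ be the group generated by the six reflections. By Poincar\'e's theorem \cite[\S7.1]{Ra}, $P$ is a fundamental domain for $W$, and $W$ is presented by the relations $x^2=1$ for each face $x$, and $(xy)^m=1$ for each pair $(x,y)$ meeting at an angle $\pi/m$.

The half-turn $\iota(z)=\omega-z$ preserves $P$ and exchanges primed and unprimed letters. The elements $a,b,a',b',\iota$ generate $\Delta$, because $a'(z)=\bar z$, $b'(z)=-\bar z$, $bb'(z)=z+1$ and $\iota a'b'(z)=z+\omega$. Hence $\Lambda=W\rtimes\langle\iota\rangle$.

\subsection{The manifolds}
Let $T$ be the group generated by the two translations
\[
(bb')^2:z\mapsto z+2,\qquad (aa')^2:z\mapsto z+2i\sqrt7.
\]
It is normal and of finite index in $\Delta$. Let $\Gamma_0$ be the normal closure of $T$ in $W$, which is then normal in $\Lambda$. In $W$ every unprimed generator commutes with every primed one, except for the pairs $(a,a')$ and $(b,b')$. Killing $T$ removes precisely these two exceptions. Therefore
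\begin{equation}\label{quotient:eq}
W/\Gamma_0=Q\times Q,\qquad \Lambda/\Gamma_0=(Q\times Q)\rtimes\langle\iota\rangle,
\end{equation}
where $\iota$ exchanges the factors and
\[
Q=\langle a,b,c\ |\ a^2,\ b^2,\ c^2,\ (ab)^2,\ (bc)^3\rangle\cong\PGL_2(\matZ).
\]
Let $Q^+<Q$ consist of the words of even length. We call a subgroup of $Q$ \emph{admissible} if it is torsion-free and contained in $Q^+$. For admissible $H$ and $K$, we define $\Gamma(H,K)<W$ as the preimage of $H\times K$.

\begin{prop}\label{kleinian:prop}
Let $\Gamma=\Gamma(H,K)$, and let $\Gamma_p$ be the stabilizer in $\Gamma$ of $p\in V$.
\begin{enumerate}
\item Each element of $\Gamma_0$ is given by a matrix in $\SL_2(\calO)$ congruent to $I$ modulo $2$.
\item $\Gamma$ is a torsion-free subgroup of $\PGL_2(\calO)$.
\item $\Gamma_p$ is contained in $\Gamma_0$, and is a parabolic group isomorphic to $\matZ^2$.
\end{enumerate}
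In particular, $\matH^3/\Gamma$ is a non-compact hyperbolic manifold.
\end{prop}
\begin{proof}
The matrices in (1) define a group of isometries that contains $T$ and is normalized by $\Lambda$. This proves (1).

If $\det(I+2A)=1$, then $I+2A$ has trace $2-4\det A$. So the matrices in (1) have trace in $2+4\calO$, which misses the interval $(-2,2)$, and $\Gamma_0$ is torsion-free. As $\Gamma/\Gamma_0=H\times K$ is torsion-free, so is $\Gamma$. Its elements are products of an even number of reflections, whence (2).

The stabilizer of $p$ in $\Lambda$ is conjugate to $\Delta$, so it has finite image in $\Lambda/\Gamma_0$. Since $H\times K$ is torsion-free, $\Gamma_p<\Gamma_0$. Thus $\Gamma_p$ is conjugate in $\Lambda$ to the stabilizer of $\infty$ in $\Gamma_0$. The latter contains $T$, and by (1) it consists of translations by elements of $2\calO$. This gives (3).
\end{proof}

\section{Scheme of the proof of Theorem~\ref{main:teo}}\label{scheme:section}
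From now on $\Gamma=\Gamma(H,K)$ and $M=\matH^3/\Gamma$, with $H$ and $K$ admissible. We denote normalizers by $N$, and consider the natural homomorphisms
\[
\Isom(M)\ \stackrel{j}{\longrightarrow}\ \MCG(M)\ \stackrel{\theta}{\longrightarrow}\ \Out(\pi_1(M)).
\]
We will show that:
\begin{enumerate}
\item given a countable group $G$, one can choose $H$ and $K$ so that $N_\Lambda(\Gamma)/\Gamma\cong G$ (Corollary~\ref{normalizer:cor});
\item $\Isom(M)=N_\Lambda(\Gamma)/\Gamma$, and $\theta\circ j$ is bijective (Corollary~\ref{isom:cor});
\item $\theta$ is injective (Proposition~\ref{isotopy:prop}).
\end{enumerate}
By (2) and (3) both $\theta$ and $j$ are isomorphisms, and then (1) gives Theorem~\ref{main:teo}.

\section{Subgroups with assigned normalizer quotient}\label{graphs:section}
Recall that $Q$, the reflection group of the triangle with angles $\pi/2,\pi/3,0$, is the symmetry group of the modular tessellation of $\matH^2$ by ideal triangles. It acts on the dual trivalent tree $\calT$, and only the identity fixes a vertex together with its three neighbours. The orientation of $\matH^2$ orders cyclically the edges at each vertex, and $Q^+$ is the group of all the automorphisms of $\calT$ that respect these cyclic orders.

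Let $Y$ be a connected trivalent graph, possibly with loops and double edges. Choose cyclic orders at its vertices. The universal cover of $Y$ can be identified with $\calT$, respecting cyclic orders. So $Y=\calT/F$, where $F\cong\pi_1(Y)$ is a free subgroup of $Q^+$. All subgroups of $F$ are admissible.

\begin{prop}\label{graphs:prop}
For every countable group $G$ there are admissible subgroups $H$ and $K$, not conjugate in $Q$, with $N_Q(H)/H\cong G$ and $N_Q(K)=K$.
\end{prop}
\begin{proof}
For $k=1,2$ we define a trivalent graph $Y_k$, see Fig.~\ref{Y:fig}. Start from the line with vertex set $\matZ$. Join $0$ to a new vertex, and attach a loop to that vertex. Double the edge $[2j-1,2j]$ for $1\leqslant j\leqslant k$. Finally, for each $n\geqslant1$ add an edge $e_n$ from $-n$ to $2k+n$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw (-3.7,0)--(5.7,0);
\node at (-4.1,0) {$\cdots$};
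\node at (6.15,0) {$\cdots$};
\foreach \x in {-3,...,5} \fill (\x,0) circle (0.06);
\draw (0,0)--(0,0.6);
\fill (0,0.6) circle (0.06);
\draw (0,0.9) circle (0.3);
\draw (1,0) to[bend left=70] (2,0);
\draw (-1,0) to[bend right=45] node[above] {\small $e_1$} (3,0);
\draw (-2,0) to[bend right=50] node[above] {\small $e_2$} (4,0);
\draw (-3,0) to[bend right=55] node[above] {\small $e_3$} (5,0);
\node[below] at (0,0) {\small $0$};
\end{tikzpicture}
\caption{The graph $Y_1$.}\label{Y:fig}
\end{center}
\end{figure}

Write $Y_k=\calT/F$. The group $F$ has a free basis indexed by the loop, the $k$ duplicate edges, and the edges $e_n$. Define an epimorphism $F\to G$ that kills the first $k+1$ basis elements and maps the others onto $G$. Let $L$ be its kernel, and let $X=\calT/L$. By construction the loops and the double edges of $X$ are precisely the lifts of those of $Y_k$.

We claim that $N_Q(L)=F$. An element $g\in N_Q(L)$ induces an automorphism of $X$. The vertices of $X$ over $0$ are those that carry no loop but have a neighbour that does, so $g$ permutes them. After multiplying $g$ by an element of $F$, we may assume that it fixes a vertex $v\in\calT$ over $0$. The image of $v$ in $X$ has three neighbours: one lies on a loop, one on a double edge, and one on neither. Hence $g$ fixes the three neighbours of $v$, and $g=1$. This proves the claim, so $N_Q(L)/L\cong G$.

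Let $H$ be the group $L$ obtained from $G$ with $k=2$, and let $K$ be the one obtained from the trivial group with $k=1$. They are not conjugate, because $\calT/K$ has just one double edge while $\calT/H$ has at least two.
\end{proof}

\begin{cor}\label{normalizer:cor}
For this choice of $H$ and $K$ we have $N_\Lambda(\Gamma)/\Gamma\cong G$.
\end{cor}
\begin{proof}
We compute in $\Lambda/\Gamma_0$, using~\eqref{quotient:eq}. As $H$ and $K$ are not conjugate, no element exchanging the factors normalizes $H\times K$. So $N_\Lambda(\Gamma)/\Gamma\cong N_Q(H)/H\times N_Q(K)/K\cong G$.
\end{proof}

\section{Rigidity results}\label{rigidity:section}

\subsection{From automorphisms of the Farey graph to isometries}
The \emph{Farey graph} $\calF$ has vertex set $V$. Two fractions $x/y$ and $x'/y'$, in lowest terms over $\calO$, are adjacent when $xy'-x'y=\pm1$. The set of neighbours of $\infty=1/0$ is $\calO$. The group $\Lambda$ acts on $\calF$, and does so faithfully because $V$ is dense in the sphere.

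\begin{prop}\label{farey:prop}
We have $\Aut(\calF)=\Lambda$.
\end{prop}
\begin{proof}
Two distinct points $z,z'\in\calO$ have a common neighbour other than $\infty$ if and only if $z-z'$ divides $2$, and this neighbour is then their midpoint. To see this, translate $z'$ to $0$. The finite neighbours of $0$ are the points $1/x$ with $0\neq x\in\calO$, and $1/x$ is adjacent to $z\neq0$ exactly when $xz=2$.

Looking at norms, the divisors of $2$ are $\pm1,\pm\omega,\pm\bar\omega,\pm2$. The difference $z-z'$ is $\pm1$ exactly when $z$ and $z'$ are adjacent, and among the divisors of $2$ it is $\pm2$ exactly when the midpoint lies in $\calO$. So an automorphism $f$ of $\calF$ fixing $\infty$ preserves the triangular grid on $\calO$ with edge vectors $\pm1,\pm\omega,\pm\bar\omega$, and sends horizontal edges to horizontal edges. The two triangles of the grid on the edge $[0,1]$ have third vertices $\omega$ and $\bar\omega$. Hence, after composition with an element of $\Delta$, the map $f$ fixes $0,1,\omega$. It then fixes the whole grid, triangle by triangle, and also the midpoint $\omega/2$.

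Let $S<\Aut(\calF)$ be the pointwise stabilizer of $\{\infty,0,1,\omega\}$. Since $\Lambda$ is transitive on $V$, we have just shown that $\Aut(\calF)=\Lambda S$, and that $S$ is also the pointwise stabilizer of each of the sets
\[
\calO\cup\{\infty\},\qquad\{\infty,\ 0,\ 1,\ \omega,\ \omega/2\}.
\]
The first set is invariant under $\Delta$. The second is invariant under $c$, because $1/\bar\omega=\omega/2$. So $\Lambda$ normalizes $S$. As $S$ fixes $\infty$, it fixes every point of the orbit $\Lambda\infty=V$, and is trivial.
\end{proof}

\subsection{From automorphisms of $\Gamma$ to automorphisms of the Farey graph}
The edges of $\calF$ can be read off from $\Gamma$:

\begin{lemma}\label{edges:lemma}
Distinct points $p,q\in V$ are adjacent if and only if there are non-trivial $\alpha\in\Gamma_p$ and $\beta\in\Gamma_q$ such that $\alpha\beta$ is parabolic.
\end{lemma}
\begin{proof}
By Proposition~\ref{kleinian:prop} the stabilizers may be taken in $\Gamma_0$. Both conditions are therefore $\Lambda$-invariant, and we may assume $p=\infty$. Non-trivial elements of $\Gamma_\infty$ and $\Gamma_q$ have the form
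\[
\alpha=\begin{pmatrix}1&2m\\0&1\end{pmatrix},\qquad
\beta=\begin{pmatrix}1+2u&2v\\2n&1-2u\end{pmatrix},
\]
with $m,n,u,v\in\calO$ and $mn\neq0$. The fixed point of $\beta$ is $q=u/n$, and the trace of $\alpha\beta$ is $2+4mn$. So $\alpha\beta$ is parabolic if and only if $mn=-1$. In that case $n$ is a unit, and $q\in\calO$ is adjacent to $\infty$.

Conversely, if $q\in\calO$ we may translate it to $0$. Then $\alpha(z)=z+2$ and $\beta(z)=c\alpha^{-1}c(z)=z/(1-2z)$ lie in $\Gamma_0$ and have $mn=-1$.
\end{proof}

\begin{teo}\label{rigidity:teo}
Every automorphism $\varphi$ of $\Gamma$ is the conjugation by a unique isometry of $\matH^3$, and this isometry lies in $\Lambda$.
\end{teo}
\begin{proof}
A discrete subgroup of $\PGL_2(\matC)$ isomorphic to $\matZ^2$ is parabolic, and the fixed point of a parabolic element of $\PGL_2(\calO)$ lies in $V$. Hence the groups $\Gamma_p$, for $p\in V$, are the maximal subgroups of $\Gamma$ isomorphic to $\matZ^2$, and their non-trivial elements are the parabolics of $\Gamma$. It follows that $\varphi$ permutes the parabolics, and that there is a bijection $f$ of $V$ with $\varphi(\Gamma_p)=\Gamma_{f(p)}$.

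By Lemma~\ref{edges:lemma} the map $f$ is an automorphism of $\calF$, so $f\in\Lambda$ by Proposition~\ref{farey:prop}. Applying $\varphi$ to the equality $\Gamma_{\gamma p}=\gamma\Gamma_p\gamma^{-1}$ we get $f(\gamma p)=\varphi(\gamma)f(p)$ for all $\gamma\in\Gamma$ and $p\in V$. That is, $\varphi(\gamma)=f\gamma f^{-1}$. Any isometry inducing $\varphi$ sends the fixed point of $\Gamma_p$ to that of $\varphi(\Gamma_p)$, so it agrees with $f$ on $V$ and equals $f$.
\end{proof}

\begin{cor}\label{isom:cor}
We have $\Isom(M)=N_\Lambda(\Gamma)/\Gamma$, and the natural map from $\Isom(M)$ to $\Out(\pi_1(M))$ is an isomorphism.
\end{cor}
\begin{proof}
By Theorem~\ref{rigidity:teo}, the normalizer of $\Gamma$ in $\Isom(\matH^3)$ equals $N_\Lambda(\Gamma)$ and maps isomorphically onto $\Aut(\Gamma)$. Now divide by $\Gamma$.
\end{proof}

\subsection{From homotopy to isotopy}
It remains to prove that $\theta$ is injective. We need a notion due to Brown and Tucker~\cite{BT}.

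\begin{defn}
A non-compact $3$-manifold $Z$ is \emph{end-irreducible} if for every compact $C\subset Z$ there is a compact $D\subset Z$ such that every loop in $Z\setminus D$ that is null-homotopic in $Z$ is null-homotopic in $Z\setminus C$.
\end{defn}

We use the following special case of the results of M.~S.~Brown~\cite{Br}. It may be read in the topological or in the PL category, since homeomorphisms of $3$-manifolds are isotopic to PL ones~\cite{Ha}.

\begin{teo}[Brown]\label{brown:teo}
Let $Z$ be a connected, orientable, non-compact $3$-manifold without boundary, which is irreducible and end-irreducible. If a self-homeomorphism of $Z$ is properly homotopic to the identity, then it is isotopic to the identity.
\end{teo}

Our $M$ is irreducible, being covered by $\matR^3$. End-irreducibility and properness will both follow from one convexity lemma. Let $\pi:\matH^3\to M$ be the projection. For every $w\in W$ the group $\Gamma$ contains $wTw^{-1}$, and this has two consequences.
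\begin{itemize}
\item[(i)] For every compact $C\subset M$ there is $\rho>1$ such that all the horoballs $w\{t\geqslant\rho\}$, $w\in W$, miss $\pi^{-1}(C)$. Indeed, each point of such a horoball is moved a distance at most $2/\rho$ by a non-trivial element of $\Gamma$.
\item[(ii)] The set $\pi(w\{1/2\leqslant t\leqslant\rho\})$ is compact, and its diameter is bounded in terms of $\rho$ alone. Indeed, $T$ acts cocompactly on the slab $\{1/2\leqslant t\leqslant\rho\}$.
\end{itemize}

\begin{lemma}\label{hull:lemma}
For every compact $C\subset M$ there is a compact $D\subset M$ such that, if a connected set $A\subset\matH^3$ misses $\pi^{-1}(D)$, then its convex hull misses $\pi^{-1}(C)$.
\end{lemma}
\begin{proof}
The faces $a$ and $a'$ of $P$ are disjoint, and are orthogonal to all the faces they meet. So their $W$-translates assemble into a locally finite family of disjoint planes, which we call \emph{walls}. The walls cut $\matH^3$ into the $W$-translates of the region $\langle b,c,b',c'\rangle P$. By~\eqref{quotient:eq} the image of $\langle b,c,b',c'\rangle$ in $W/\Gamma_0$ is the finite group $\mathfrak S_3\times\mathfrak S_3$, so each region consists of finitely many copies of $P$ modulo $\Gamma$.

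Choose finitely many regions whose projections cover $C$, and let $U$ be the union of their $\Gamma$-translates. Then $U=\Gamma w_1P\cup\dots\cup\Gamma w_rP$ for some $w_i\in W$. Take $\rho$ as in (i), and set
\[
D=\bigcup_{i=1}^r\pi\big(w_i\{1/2\leqslant t\leqslant\rho\}\big),
\]
which is compact by (ii). Let $A$ be connected and disjoint from $\pi^{-1}(D)$.

If $A$ meets $U$, then it meets a horoball $\gamma w_i\{t\geqslant\rho\}$ with $\gamma\in\Gamma$. It misses the boundary of that horoball, so it lies inside it. Otherwise $A$ lies in a component of $\matH^3\setminus U$, which is convex because it is bounded by entire walls. In both cases $A$ is contained in a convex set disjoint from $\pi^{-1}(C)$.
\end{proof}

\begin{prop}\label{isotopy:prop}
A self-homeomorphism $h$ of $M$ that induces the trivial outer automorphism of $\pi_1(M)$ is isotopic to the identity.
\end{prop}
\begin{proof}
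A null-homotopic loop in $M$ lifts to a loop in $\matH^3$, which contracts inside its convex hull. So $M$ is end-irreducible by Lemma~\ref{hull:lemma}.

The map $h$ has a lift $\tilde h$ that commutes with $\Gamma$. Moving each point $x$ along the geodesic segment $[x,\tilde h(x)]$ gives a homotopy in $M$ from the identity to $h$. By Theorem~\ref{brown:teo} it suffices to show that this homotopy is proper.

Say that a sequence of subsets of $\matH^3$ \emph{escapes} if each compact subset of $M$ meets only finitely many of their projections. By Lemma~\ref{hull:lemma}, if connected sets escape then so do their convex hulls. We must show that if the points $x_n$ escape, then so do the segments $[x_n,\tilde h(x_n)]$.

Write $x_n=w_n(z_n,t_n)$ with $w_n\in W$ and $(z_n,t_n)\in P$. The horoballs $B_n=w_n\{t\geqslant t_n\}$ escape. Indeed, if $\pi(B_n)$ meets a given compact set $C$, then by (i) the slab $w_n\{1/2\leqslant t\leqslant\rho\}$ contains both $x_n$ and a point of $\pi^{-1}(C)$. By (ii) this puts $\pi(x_n)$ at bounded distance from $C$, which happens for finitely many $n$ only.

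Since $h$ is a homeomorphism, the sets $\tilde h(B_n)$ escape too, and so do their convex hulls $B'_n$. The set $\tilde h(B_n)$ is invariant under $w_nTw_n^{-1}$, and the geodesic segments joining points of a $T$-orbit reach arbitrarily large heights. Hence $B'_n$ meets $B_n$. The sets $B_n\cup B'_n$ are thus connected and escape. Their convex hulls escape as well, and they contain the segments $[x_n,\tilde h(x_n)]$.
\end{proof}

This completes the proof of Theorem~\ref{main:teo}.

\end{document}
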